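\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Perf}{\mathcal{P}}
\newcommand{\GS}{\mathcal{GS}}

\newtheorem{define}{Definition}[section]
\newtheorem{lemma}[define]{Lemma}
\newtheorem{claim}[define]{Claim}
\newtheorem{thm}[define]{Theorem}

\begin{document}

\title{Generating Random Perfect Graphs: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  McDiarmid and Yolov described a process which samples a perfect graph on
  $\{1,\ldots,n\}$ almost uniformly. They showed that the error is
  $e^{-\Theta(n)}$, both in total variation distance and in every fixed
  $\mathcal{L}_p$ norm. We give a short proof of both statements.
  Like them, we start from the theorem of Pr\"omel and Steger that almost all
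  perfect graphs are generalised split graphs. The rest is a union bound over
  the other partitions which could have produced the sampled graph, grouped by
  the number of vertices that change sides. It needs no asymptotic formula for
  the Bell numbers and no concentration inequality, and it treats unipolar and
  co-unipolar graphs, and all values of $p$, together.
\end{abstract}

\section{Introduction}

We call a graph \emph{perfect} when $\chi(H)=\omega(H)$ for all its induced
subgraphs $H$. A graph is \emph{unipolar} if it has a clique, the
\emph{central clique}, whose removal leaves a disjoint union of cliques, the
\emph{side cliques}. (The central clique may be empty, and there may be no side
cliques.) Complements of unipolar graphs are \emph{co-unipolar}, and the graphs
of these two kinds are the \emph{generalised split graphs}. Write $\Perf_n$ and
$\GS_n$ for the sets of perfect graphs and of generalised split graphs on
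$[n]=\{1,\ldots,n\}$.

Pr\"omel and Steger~\cite{PS92} proved that $\GS_n$ makes up all but an
exponentially small fraction of $\Perf_n$. Building on this, McDiarmid and
Yolov~\cite{MY19} gave an explicit way to sample almost uniformly from
$\Perf_n$. They applied it to cliques, colourings, Hamilton cycles and graph
limits, and M\"uller and Noy~\cite{MN18} later used it to show that random
perfect graphs have no first order convergence law.

The difficulty in analysing the process is that it can produce the same graph
in many ways. In \cite[\S~9]{MY19} the moments of the number of central cliques
are bounded by encoding tuples of such cliques, applying an asymptotic
enumeration from~\cite{PS92}, and maximising the resulting expression. Graphs
which are both unipolar and co-unipolar need a second argument. This compares
the stability and clique numbers, and rests on a concentration theorem for the
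size of the central clique, on the asymptotics of the Bell numbers, and on tail
bounds for random partitions.

We replace both arguments by one observation. Fix the partition chosen by the
process, and suppose that it is not degenerate. If at most $d$ vertices change
sides, then there are at most $n^{3d}$ candidates for another partition of the
same graph; and a candidate in which exactly $d$ vertices change sides is valid
with probability at most $2^{-dn/12}$. The valid candidate with the largest $d$
controls the total number of valid candidates, so every moment is bounded by a
geometric series.

The reduction to counting the partitions of a graph, and the example which
gives the lower bound, are taken from~\cite{MY19}. Showing that a typical graph
has only one partition is a standard step in asymptotic enumeration: see
\cite{BRW85} for split graphs, \cite{PS95} for $l$-colourable graphs and
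\cite{NY20} for more general hereditary classes. Grouping solutions by their
distance from a planted one is familiar from random colouring problems, see for
example~\cite{AC08}. For the present process, it is known that the central
clique can usually be read off from the degrees \cite[\S~2]{MY19}, or from the
neighbourhoods which contain three pairwise non-adjacent vertices~\cite{MN18}.
We use neither fact.

\subsection{Plan of the paper}

In \S~\ref{sec:generation} we recall the process and state the theorem of
McDiarmid and Yolov, Theorem~\ref{thm:main}. In \S~\ref{sec:proofs} we deduce
it from a counting lemma, Lemma~\ref{lem:count}, and then prove that lemma.
In \S~\ref{sec:concl} we note some further consequences of the proof.

Throughout, $n$ is sufficiently large, $p\ge1$ is a fixed real number, and
implied constants may depend on $p$. For $C\subseteq[n]$ we write $\overline C$
for $[n]\setminus C$.

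\section{Sampling perfect graphs}
\label{sec:generation}

The only result we quote is the one which is also the starting point
of~\cite{MY19}. The estimate is Theorem~2.4 of~\cite{PS92}, in the form given
in \cite[\S~2]{MY19}.

\begin{thm}[Pr\"omel and Steger]
  \label{thm:ps}
  We have $\GS_n\subseteq\Perf_n$ and
  $|\Perf_n\setminus\GS_n|\le e^{-\Omega(n)}|\Perf_n|$.
\end{thm}

\subsection{The process}

Let $B_m$ be the number of partitions of an $m$-element set, and put
\[
  \ell_{n,k}=\binom nk 2^{k(n-k)}B_{n-k},
  \qquad
  \mathscr{L}_n=\sum_{k=0}^n\ell_{n,k}.
\]

\begin{define}
  The process $Gen(n)$ builds a random graph $G_n$ on $[n]$ as follows.
  \begin{enumerate}
  \item
    Pick $k\in\{0,\ldots,n\}$ with probability $\ell_{n,k}/\mathscr{L}_n$, then
    a uniformly random $k$-set $C\subseteq[n]$, and then a uniformly random
    partition $\sigma$ of $\overline C$.
  \item
    Make $C$ and each part of $\sigma$ into a clique, and add each edge between
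    $C$ and $\overline C$ independently with probability $\frac12$.
  \item
    Pick a sign $b\in\{-1,1\}$ uniformly and independently, and pass to the
    complementary graph if $b=-1$.
  \end{enumerate}
\end{define}

In~\cite{MY19} one takes $C=[k]$ and permutes the vertices at random at the
end, which gives the same distribution. Let $\Prob_{Gen(n)}$ be the
distribution of $G_n$ and let $\Prob_{\Perf_n}$ be the uniform distribution on
$\Perf_n$. The density of the former with respect to the latter is
$f_n(G)=|\Perf_n|\,\Prob(G_n=G)$. All norms refer to $\Prob_{\Perf_n}$, so that
$\|X\|_p^p=|\Perf_n|^{-1}\sum_{G\in\Perf_n}|X(G)|^p$.
The next statement combines Theorems~2.3 and~9.1 of~\cite{MY19}.

\begin{thm}[McDiarmid and Yolov]
  \label{thm:main}
  We have
  \[
    d_{TV}(\Prob_{\Perf_n},\Prob_{Gen(n)})=e^{-\Theta(n)}.
  \]
  Indeed, $\|f_n-1\|_p=e^{-\Theta(n)}$ for each fixed real $p\ge1$.
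\end{thm}

\subsection{Frames}

It is convenient to name everything the process chooses, apart from the edges
between $C$ and $\overline C$.

\begin{define}
  A \emph{frame} is a triple $F=(b,C,\sigma)$, where $b\in\{-1,1\}$,
  $C\subseteq[n]$ and $\sigma$ is a partition of $\overline C$. Its
  \emph{sides} are $C$ and $\overline C$. A pair of vertices is \emph{free} if
  it meets both sides, and \emph{prescribed} otherwise. A graph $G$ on $[n]$
  \emph{fits} $(1,C,\sigma)$ if the prescribed pairs which are edges of $G$ are
  exactly those inside $C$ or inside a part of $\sigma$. It fits
  $(-1,C,\sigma)$ if its complement fits $(1,C,\sigma)$.
\end{define}

Let $R(G)$ be the number of frames which $G$ fits. Then $R(G)\ge1$ exactly when
$G\in\GS_n$. Also $R(G)\le2^{n+1}$, since $G$, $b$ and $C$ determine $\sigma$.

Let $F_n$ be the frame chosen by $Gen(n)$, and let $N=2\mathscr{L}_n$. If $G$
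fits $F=(b,C,\sigma)$ and $|C|=k$, then
\[
  \Prob(F_n=F,\ G_n=G)
  =\frac12\cdot\frac{\ell_{n,k}}{\mathscr{L}_n}\cdot
   \frac1{\binom nk B_{n-k}\,2^{k(n-k)}}
  =\frac1N .
\]
Hence
\begin{equation}
  \label{eq:law}
  \Prob(G_n=G)=\frac{R(G)}N,
  \qquad
  \Prob(F_n=F)=\frac{2^{k(n-k)}}N,
  \qquad
  N=\sum_G R(G).
\end{equation}

\section{Proofs}
\label{sec:proofs}

We shall see that the graphs with more than one frame are negligible, even when
weighted by a power of $R$.

\begin{lemma}
  \label{lem:count}
  For each fixed real $p\ge1$,
  \[
    \sum_{G\,:\,R(G)\ge2}R(G)^p\le e^{-\Omega(n)}N.
  \]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

Since $2d_{TV}(\Prob_{\Perf_n},\Prob_{Gen(n)})=\|f_n-1\|_1\le\|f_n-1\|_p$, it is
enough to bound the last quantity from above and the first from below.

For the upper bound, Lemma~\ref{lem:count} with $p=1$ gives
\begin{equation}
  \label{eq:size}
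  |\GS_n|\le N\le|\GS_n|+e^{-\Omega(n)}N,
\end{equation}
and in particular $N\le2|\Perf_n|$. Put $\epsilon=\|R-1\|_p$. By
Theorem~\ref{thm:ps} and Lemma~\ref{lem:count},
\[
  \epsilon^p\le\frac1{|\Perf_n|}
  \Big(|\Perf_n\setminus\GS_n|+\sum_{G\,:\,R(G)\ge2}R(G)^p\Big)
  =e^{-\Omega(n)}.
\]
By~(\ref{eq:law}) we have $f_n=R/r$, where $r=N/|\Perf_n|$ is the mean of $R$
over $\Perf_n$. As $|r-1|\le\|R-1\|_1\le\epsilon$, we get
\[
  \|f_n-1\|_p=\frac{\|R-r\|_p}{r}\le\frac{2\epsilon}{1-\epsilon}
  =e^{-\Omega(n)}.
\]

For the lower bound, let $U$ be the disjoint union of $K_{2,3}$ and $K_3$, a
perfect graph on $8$ vertices. Both $U$ and its complement contain an induced
$K_{2,3}$. No unipolar graph does, because deleting a clique from $K_{2,3}$
always leaves an induced path on three vertices. So adding a disjoint copy of
$U$ maps $\Perf_{n-8}$ injectively into $\Perf_n\setminus\GS_n$. Further,
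$|\Perf_n|\le2^{8n}|\Perf_{n-8}|$, since a graph in $\Perf_n$ is determined by
its restriction to $[n-8]$ and the neighbourhoods of the last $8$ vertices.
As $G_n$ always lies in $\GS_n$,
\[
  d_{TV}(\Prob_{\Perf_n},\Prob_{Gen(n)})
  \ge\frac{|\Perf_n\setminus\GS_n|}{|\Perf_n|}\ge2^{-8n}.
\]
This proves Theorem~\ref{thm:main}, given Lemma~\ref{lem:count}.\qed

\subsection{Proof of Lemma~\ref{lem:count}}

Call a frame $(b,C,\sigma)$ \emph{good} if each side has at least $n/3$
vertices, and $\sigma$ is neither the partition with one part nor the partition
into singletons.

\begin{claim}
  \label{claim:good}
  The frame $F_n$ is good with probability $1-e^{-\Omega(n\log n)}$.
\end{claim}

\begin{proof}
  There are at most $2(n+1)^n$ frames: record the sign, and label each vertex
  with $0$ if it is in $C$ and with the least element of its part otherwise.
  A frame with a side smaller than $n/3$ has at most $2n^2/9$ free pairs, while
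  $N\ge2\ell_{n,\lfloor n/2\rfloor}\ge2^{n^2/4}$. By~(\ref{eq:law}), these
  frames have total probability at most $2(n+1)^n2^{-n^2/36}$.

  Given $C$ with $|\overline C|=m\ge n/3$, the two excluded partitions have
  total probability $2/B_m$. This is $e^{-\Omega(n\log n)}$, since pairing off
  two disjoint sets of size $\lfloor m/2\rfloor$ shows that
  $B_m\ge\lfloor m/2\rfloor!$.
\end{proof}

Two frames $F=(b,C,\sigma)$ and $F'=(b',C',\sigma')$ are \emph{compatible} if
some graph fits both. Let $D$ be the smaller of the complementary sets
$C\mathbin{\triangle}C'$ and $C\mathbin{\triangle}\overline{C'}$ (either one if
they have the same size). Moving each vertex of $D$ to the other side turns the
unordered pair $\{C,\overline C\}$ into $\{C',\overline{C'}\}$. We call $|D|$
the \emph{distance} from $F$ to $F'$; it is at most $n/2$.

\begin{claim}
  \label{claim:rivals}
  Let $F$ be a good frame and let $d$ be an integer with $1\le d\le n/2$.
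  \begin{enumerate}
  \item[(a)]
    The only frame compatible with $F$ and at distance $0$ from it is $F$.
  \item[(b)]
    At most $n^{3d}$ frames are compatible with $F$ and at distance at most $d$
    from it.
  \item[(c)]
    If $F'$ is at distance $d$ from $F$, then
    $\Prob(G_n\text{ fits }F'\mid F_n=F)\le2^{-dn/12}$.
  \end{enumerate}
\end{claim}

\begin{proof}
  We keep the notation $F=(b,C,\sigma)$, $F'=(b',C',\sigma')$ and $D$.

  (a) Let $G$ fit $F$ and $F'$, where $C'$ is $C$ or $\overline C$. Since $F$ is
  good, $G[\overline C]$ has both an edge and a non-edge, whereas $G[C']$ is
  complete or edgeless. So $C'=C$. As $|C|\ge2$, the graph $G[C]$ determines the
  sign, and then $G[\overline C]$ determines the partition.

  (b) To specify $F'$, first choose a $d$-set $X\supseteq D$, the sign $b'$, and
  which of $C\setminus X$ and $\overline C\setminus X$ is $C'\setminus X$. The
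  other one of these sets, $W=\overline{C'}\setminus X$, lies within one side of
  $F$. Thus all graphs which fit $F$ induce the same graph on $W$. One of them
  fits $F'$, so the restriction of $\sigma'$ to $W$ is now determined. Finally
  insert the vertices of $X$ one at a time. Each joins $C'$, joins an existing
  part, or starts a new part, so it has at most $n+1$ options. The total number
  of choices is at most $4\binom nd(n+1)^d\le n^{3d}$.

  (c) Let $s=|D\cap C|$ and $t=|D\cap\overline C|$, so that $s+t=d$. A pair
  which is free in $F$ and has exactly one vertex in $D$ is prescribed in $F'$.
  The number of such pairs is
  \begin{equation}
    \label{eq:cut}
    s(|\overline C|-t)+t(|C|-s)
    \ \ge\ \frac{dn}3-2st
    \ \ge\ \frac{dn}3-\frac{d^2}2
    \ \ge\ \frac{dn}{12}.
  \end{equation}
  Given $F_n=F$, these pairs agree with $F'$ independently, each with
  probability~$\frac12$.
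\end{proof}

We can now prove the lemma. Let $Z=R(G_n)^{p-1}$ if $R(G_n)\ge2$, and $Z=0$
otherwise. By~(\ref{eq:law}), our task is to show that $\E Z=e^{-\Omega(n)}$.
Since $R\le2^{n+1}$, Claim~\ref{claim:good} shows that the frames which are not
good contribute at most $2^{(n+1)(p-1)}e^{-\Omega(n\log n)}=e^{-\Omega(n\log n)}$
to $\E Z$.

Condition on $F_n=F$, where $F$ is good. Every frame which $G_n$ fits is
compatible with $F$; let $M$ be the greatest distance from $F$ to such a frame.
We apply Claim~\ref{claim:rivals}. If $M=0$ then $R(G_n)=1$ by~(a), and so $Z=0$.
If $M=d\ge1$ then $R(G_n)\le n^{3d}$ by~(b). Moreover, by~(b), (c) and the union
bound, the event $M=d$ has conditional probability at most $n^{3d}2^{-dn/12}$.
Therefore
\[
  \E[Z\mid F_n=F]
  \le\sum_{d\ge1}n^{3d(p-1)}\cdot n^{3d}\,2^{-dn/12}
  =\sum_{d\ge1}\big(n^{3p}\,2^{-n/12}\big)^d
  =e^{-\Omega(n)},
\]
uniformly over good frames $F$. Lemma~\ref{lem:count} follows, and with it
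Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}
\label{sec:concl}

The proof of Lemma~\ref{lem:count} does not use Theorem~\ref{thm:ps}, and the
lemma also gives the three estimates which accompany Theorem~\ref{thm:main} in
\cite[\S~2]{MY19}. First, (\ref{eq:size}) says that
$|\GS_n|=2\mathscr{L}_n(1-e^{-\Omega(n)})$. Second, the proof of the upper
bound, with $\GS_n$ in place of $\Perf_n$, shows that $\Prob_{Gen(n)}$ is within
$e^{-\Omega(n)}$ of the uniform distribution on $\GS_n$. Third, a graph which is
both unipolar and co-unipolar has $R\ge2$, so $G_n$ is such a graph with
probability $e^{-\Omega(n)}$.

We chose the threshold $n/3$ for convenience. Suppose that we use
$h=n/2-n^{2/3}$ instead. The first bound in the proof of Claim~\ref{claim:good}
becomes $2(n+1)^n2^{-n^{4/3}}$, so that claim still holds. The count
in~(\ref{eq:cut}) is now at least $d(h-d/2)$, which is $n/2-o(n)$ for $d=1$ and
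at least $d(n/4-n^{2/3})$ for $d\ge2$. Thus the factor $e^{-\Omega(n)}$ in
Lemma~\ref{lem:count} improves to $2^{-n/2+o(n)}$, the rate which appears for
unipolar graphs in \cite[Lemma~9.3]{MY19}. This is best possible: given a good
frame, with probability $2^{-n/2+o(n)}$ a fixed vertex of $C$ receives no edge
to $\overline C$ in step~2 of the process, and it could then equally well be a
side clique on its own. This does not determine the exponential rate in
Theorem~\ref{thm:main}, which also depends on the rate in Theorem~\ref{thm:ps}.

\end{document}
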